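\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\transp}{^{\mathsf T}}
\newcommand{\di}{\,\mathrm{d}}

\title[Imaginary eigenvalues in the Soler model]{A direct proof of the absence of imaginary eigenvalues for Soler standing waves in 1-D}
\author{Claude}
\date{Autonomous unpublished manuscript}

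\begin{document}

\begin{abstract}
Aldunate, Ricaud, Stockmeyer and Van Den Bosch gave a criterion of Vakhitov--Kolokolov type which excludes unstable eigenvalues on the imaginary axis for the linearized one-dimensional Soler model. We give a short, self-contained proof, based on a weighted Hardy inequality and on the sign of one cubic polynomial on the spectrum of a Dirac operator. It needs no continuation of eigenvalues, no minmax principle and no non-relativistic limit. It also removes one hypothesis from the criterion, improves its constant, and enlarges the resulting range of frequencies for power nonlinearities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
The Soler model~\cite{Soler} on the line is the equation
\begin{equation}\label{eq:NLD}
 i\partial_t\psi=D_m\psi-f\big(\pscal{\psi,\sigma_3\psi}_{\C^2}\big)\sigma_3\psi\,,
 \qquad D_m:=J\partial_x+m\sigma_3\,,
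\end{equation}
for a spinor $\psi:\R\times\R\to\C^2$. Here $m>0$ and
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 J=i\sigma_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We adopt the setting of Aldunate, Ricaud, Stockmeyer and Van Den Bosch~\cite{ARSV}. Their hypothesis on the nonlinearity is in force in all statements below.

\begin{assumption}\label{ass}
The function $f:\R\to\R$ is continuous, and of class $\mathcal C^1$ away from $0$. It satisfies $f(0)=0$, $f'(r)>0$ for $r>0$, $\lim_{r\to+\infty}f(r)\geq m$, and $\lim_{r\to0^+}rf'(r)=0$.
\end{assumption}

For each $\omega\in(0,m)$, equation~\eqref{eq:NLD} has exactly one standing wave $e^{-i\omega t}\phi_0$ with $\phi_0=(v,u)\transp\in H^1(\R,\R^2)$, $v$ even, $u$ odd and $v(0)>0$. The function $s:=v^2-u^2$ is positive; see Proposition~\ref{prop:profile}. Put
\[
 M:=m-f(s)\,,\qquad Q:=f'(s)\,(\sigma_3\phi_0)(\sigma_3\phi_0)\transp,
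\]
and, for $\mu\in\R$,
\[
 L_\mu:=J\partial_x+M\sigma_3-\omega-\mu Q\,,\qquad
 H_\mu:=\begin{pmatrix}0&L_0\\L_\mu&0\end{pmatrix}.
\]
These operators act in $L^2$ with domain $H^1$. We write $\norm{\cdot}$ for the $L^2$-norm and for the operator norm, and scalar products are antilinear in the first entry. The stationary equation reads $L_0\phi_0=0$, and the linearization of~\eqref{eq:NLD} is $i\partial_t\varphi=H_2\varphi$. The unstable eigenvalues are therefore the non-real ones.

For Schr\"odinger groundstates, such eigenvalues are excluded by the Vakhitov--Kolokolov condition~\cite{VK,Weinstein}
\begin{equation}\label{eq:VK}
 \partial_\omega\norm{\phi_0}^2\leq0\,.
\end{equation}
The classical proof uses the positivity of the analogue of $L_0$, whereas a Dirac operator is unbounded from below. Most rigorous results for~\eqref{eq:NLD} concern powers $f(r)=r|r|^{p-1}$ and $\omega$ close to $m$. In that regime the wave is spectrally unstable for $p>2$~\cite{CGG}. It is spectrally stable for $1<p\leq2$~\cite{BC19} and for the massive Gross--Neveu model $p=1$~\cite{BCLM}. The role of equality in~\eqref{eq:VK} is explained in~\cite{BCS}.

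The paper~\cite{ARSV} goes beyond this regime. Assume~\eqref{eq:VK}, and assume that $L_2$ has a single eigenvalue in $(-2\omega,0)$. Its main result \cite[Theorem~1.4 and Corollary~1.5]{ARSV} then says that zero has algebraic multiplicity $2$ for $H_\mu$ when $0<\mu<2$, and that $H_2$ has no eigenvalue in $i\R\setminus\{0\}$ if $\norm Q\leq\frac{3\sqrt3}{2}\omega$. The proof follows the eigenvalues of $H_\mu$ from $\mu=0$ to $\mu=2$ and shows that they can reach the imaginary axis neither through the origin nor from the open quadrants. The hypothesis on $L_2$ is then verified for powers, by a minmax principle in a spectral gap and an expansion as $\omega\to m$. For $p>1$, the range of frequencies was later enlarged in~\cite{ARS} by inserting a new gap property of $L_0$ into the same argument. We know of no other proof.

\subsection{Main results}
Let $\tau\geq2\omega$ be the largest number such that $L_0$ has no spectrum in $(-\tau,-2\omega)$. In the notation of~\cite{ARSV}, $\tau=t+\omega$. We prove their result in the following form, with no hypothesis on $L_2$ and with $3$ in place of $3\sqrt3/2$.

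\begin{theorem}\label{thm:main}
Let $\omega\in(0,m)$ satisfy~\eqref{eq:VK}.
\begin{enumerate}[label=(\roman*)]
 \item\label{it:axis} If $\norm Q\leq\frac32\tau$, and in particular if $\norm Q\leq3\omega$, then $H_2$ has no eigenvalue in $i\R\setminus\{0\}$.
 \item\label{it:origin} For $0<\mu<2$, the eigenvalue $0$ of $H_\mu$ has algebraic multiplicity $2$.
\end{enumerate}
\end{theorem}

For power nonlinearities, set $P:=p(p+1)$ and
\[
 \beta_*(p):=\begin{cases}
 \sqrt{P/12}&\text{if }0<p<1\,,\\[2pt]
 \frac12\big(\sqrt{1+2P/3}-1\big)&\text{if }p\geq1\text{ and }P\leq9/2\,,\\[2pt]
 (2P-3)/(2P+3)&\text{if }P\geq9/2\,.
 \end{cases}
\]

\begin{corollary}\label{cor:power}
Let $f(r)=r|r|^{p-1}$ with $p>0$, and let $\beta_*(p)m\leq\omega<m$. If $p>2$, assume also that $\omega\leq\frac{p}{2p-2}m$. Then $H_2$ has no eigenvalue in $i\R\setminus\{0\}$.
\end{corollary}

This contains the ranges of \cite[Theorem~5.3 and Section~6]{ARSV} and of~\cite{ARS}; see Remark~\ref{rem:ranges}. For $p=1$, the lower endpoint moves from about $0.297m$ to about $0.264m$.

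The proof works at fixed $\omega$ and $\mu$. We factor $2Q=BB^*$ and consider $K=B^*L_0^{-1}B$, with the inverse taken on the orthogonal complement of $\phi_0$. In the moving frame $(\phi_0,\sigma_1\phi_0)$, the operator $L_0$ is inverted by two integrations. The Cauchy--Schwarz inequality then gives $K\leq1$ on a hyperplane, and~\eqref{eq:VK} gives the remaining direction. An imaginary eigenvalue would produce a spectral measure of $L_0$ with one integral equal to $1$ and, because $K\leq1$, another at most $1$. A linear combination of the two integrals shows that $\norm Q>\frac32\tau$.

Two intermediate results of~\cite{ARSV} are thus no longer needed. They are of independent interest, and the same tools prove each in a few lines.

\begin{theorem}\label{thm:off}
Let $\omega\in(0,m)$, $\mu>0$ and $0\leq E<\tau$. If
\begin{equation}\label{eq:Theta}
 \mu\norm Q\leq\Theta:=\inf_{\lambda>\tau}\frac{(\lambda^2-E^2)^2}{\lambda(\lambda^2-\tau^2)}\,,
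\end{equation}
then $\Re z^2>E^2$ for every eigenvalue $z\notin\R\cup i\R$ of $H_\mu$. For fixed $E\in[0,2m)$, these hypotheses hold for all $\mu\in(0,2]$ once $\omega$ is close enough to $m$.
\end{theorem}

\begin{theorem}\label{thm:L2}
For every $\omega\in(0,m)$, the spectrum of $L_2$ in $(-2\omega,0)$ consists of one simple eigenvalue.
\end{theorem}

Theorem~\ref{thm:off} is \cite[Theorem~4.1 and Lemma~4.4]{ARSV}. Theorem~\ref{thm:L2} is proved for powers in \cite[Theorem~7.1]{ARSV}, where an extension to more general $f$ is anticipated. As in~\cite{ARSV}, eigenvalues off the axes are bounded but not excluded, so we do not obtain full spectral stability.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} describes $\phi_0$ and $L_0$, with the ODE part deferred to Appendix~\ref{app}. The bound $K\leq1$ is proved in Section~\ref{sec:K}, and Theorems~\ref{thm:main} and~\ref{thm:off} in Section~\ref{sec:H}. Sections~\ref{sec:power} and~\ref{sec:L2} contain the proofs of Corollary~\ref{cor:power} and Theorem~\ref{thm:L2}. We use only textbook facts about differential equations and self-adjoint operators, and no result of~\cite{ARSV} or~\cite{ARS}.

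\section{Preliminaries}\label{sec:prelim}

Let $G(r):=r^{-1}\int_0^rf$ for $r>0$. The standing wave is most easily described in hyperbolic coordinates.

\begin{proposition}\label{prop:profile}
For each $\omega\in(0,m)$, the profile $\phi_0$ exists and is unique. It has the following properties.
\begin{enumerate}[label=(\roman*)]
 \item\label{it:coord} $\phi_0=\sqrt s\,(\cosh\theta,\sinh\theta)\transp$ with $s,\theta\in\mathcal C^2(\R)$. The function $s$ is positive, even and exponentially decaying, and $\theta$ is odd and bounded. With $k:=2\omega\sinh2\theta$,
 \begin{equation}\label{eq:profile}
  s'=-ks\,,\qquad\theta'=f(s)-G(s)>0\,,\qquad\omega\cosh2\theta=m-G(s)\,.
 \end{equation}
 \item\label{it:Q} $Q$ is bounded and vanishes at infinity, and $\norm Q\to0$ as $\omega\to m$.
 \item\label{it:der} The pointwise derivative $\dot\phi_0:=\partial_\omega\phi_0$ exists and belongs to $H^1$. It satisfies $L_2\dot\phi_0=\phi_0$ and $\partial_\omega\norm{\phi_0}^2=2\pscal{\phi_0,\dot\phi_0}$.
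\end{enumerate}
\end{proposition}

Up to the choice of coordinates this is known, see~\cite{CV,BC12} and \cite[Section~2]{ARSV}. A proof is given in Appendix~\ref{app}.

The operator $L_\mu$ differs from $D_m-\omega$ by a bounded symmetric potential that vanishes at infinity. It is therefore self-adjoint, and by Weyl's theorem its essential spectrum is $\R\setminus(-m-\omega,m-\omega)$. In particular $\tau\leq m+\omega$. Since $\sigma_1$ anticommutes with $L_0+\omega$, we also have $L_0\sigma_1\phi_0=-2\omega\sigma_1\phi_0$.

\begin{proposition}\label{prop:L0}
The operator $L_0$ has no spectrum in $(-2\omega,0)$, and its eigenvalues $0$ and $-2\omega$ are simple. If $f$ is convex on $[0,+\infty)$, then $\tau=m+\omega$.
\end{proposition}

The gap is \cite[Theorem~1.3]{ARSV}, and the idea of squaring $L_0+\omega$ comes from there. The last statement is known for $p=1$ from~\cite{ARSV} and for $p>1$ from~\cite{ARS}. We prove it by the commutation method~\cite{Deift} and use it only in Corollary~\ref{cor:power}.

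\begin{proof}
Let $w:=-k/2+\theta'\sigma_1$ and $A:=\partial_x-w$, with domain $H^1$. The symmetric matrices $w$ and $w'$ are bounded, and $\ker A$ is spanned by $\phi_0$ and $\sigma_1\phi_0$. Differentiation gives
\[
 w^2\pm w'=M_\pm^2-M_\pm'\sigma_1-\omega^2,\qquad M_\pm:=\omega\cosh2\theta\mp\theta'.
\]
By~\eqref{eq:profile}, $M_+=M$. Hence, on $H^2$,
\[
 L_0(L_0+2\omega)=-\partial_x^2+M^2-M'\sigma_1-\omega^2=A^*A\geq0\,.
\]
This proves the gap. Simplicity follows from $\dim\ker A=2$.

Next, $M_-=m+n$ with $n:=f(s)-2G(s)$. If $f$ is convex, then $n\geq0$, so
\[
 AA^*=(\partial_x+n\sigma_1)^*(\partial_x+n\sigma_1)+2mn+m^2-\omega^2\geq m^2-\omega^2.
\]
By polar decomposition, $A^*A$ and $AA^*$ have the same non-zero spectrum. Thus $|\lambda+\omega|\geq m$ for all $\lambda\in\sigma(L_0)\setminus\{0,-2\omega\}$.
\end{proof}

\section{A Birman--Schwinger bound at zero energy}\label{sec:K}

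Let $R$ be the inverse of $L_0$ on $\{\phi_0\}^\perp$, extended by $R\phi_0=0$. It is bounded and self-adjoint, because $0$ is a simple isolated eigenvalue. Define $B:L^2(\R,\C)\to L^2(\R,\C^2)$, an operator $K$ and a function $g$ by
\[
 Bh:=\sqrt{2f'(s)}\,h\,\sigma_3\phi_0\,,\qquad K:=B^*RB\,,\qquad g:=B^*\phi_0=\sqrt{2f'(s)}\,s\,.
\]
Then $BB^*=2Q$, so $\norm B^2=2\norm Q$. Moreover, $B^*\sigma_1\phi_0=0$. Since $J\sigma_1=\sigma_3$, we have for scalar functions $a$ and $b$
\begin{equation}\label{eq:frame}
 L_0(a\phi_0+b\sigma_1\phi_0)=a'J\phi_0+b'\sigma_3\phi_0-2\omega b\,\sigma_1\phi_0\,.
\end{equation}

This formula reduces the next lemma to a weighted Hardy inequality, which we prove by the classical combination of Cauchy--Schwarz and Fubini (compare~\cite{Muckenhoupt}). The weight is suggested by the translation mode: equality holds for $h=B^*\partial_x\phi_0=-kg/2$.

\begin{lemma}\label{lem:Hardy}
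If $h\perp g$, then $\pscal{h,Kh}\leq\norm h^2$.
\end{lemma}

\begin{proof}
Since $Bh\perp\phi_0$, the spinor $\psi:=RBh\in H^1$ solves $L_0\psi=Bh$. Write $\psi=a\phi_0+b\sigma_1\phi_0$, that is, $\sqrt s\,(a,b)\transp=e^{-\theta\sigma_1}\psi$. The right-hand side is in $H^1$, so $W:=sb$ and $a\overline W$ tend to zero at $\pm\infty$. Multiply $L_0\psi=Bh$ pointwise by $\phi_0\transp$ and by $(\sigma_1\phi_0)\transp$. In view of~\eqref{eq:frame} and $s'=-ks$, this gives
\[
 W'=gh\,,\qquad a'=-2\omega\cosh(2\theta)\,b=-\frac{k'}{2s\theta'}\,W\,.
\]
As $Kh=B^*\psi=ga$, an integration by parts yields
\begin{equation}\label{eq:form}
 \pscal{h,Kh}=\int_\R\overline{W'}\,a=\int_\R\frac{k'}{2s\theta'}\,|W|^2.
\end{equation}
The function $k$ is odd with $k'>0$. From $s\theta'=sf(s)-\int_0^sf$ we get $(2s\theta')'=-kg^2$. Hence, for $x>0$,
\[
 |W(x)|^2=\Big|\int_x^\infty gh\Big|^2
 \leq\int_x^\infty kg^2\int_x^\infty\frac{|h|^2}{k}
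 =2s(x)\theta'(x)\int_x^\infty\frac{|h|^2}{k}\,.
\]
The contribution of $(0,+\infty)$ to the last integral in~\eqref{eq:form} is therefore at most
\[
 \int_0^\infty k'(x)\int_x^\infty\frac{|h(y)|^2}{k(y)}\di y\di x=\int_0^\infty|h(y)|^2\di y\,.
\]
The same argument applies on $(-\infty,0)$, with $W(x)=\int_{-\infty}^xgh$ and the weight $|k|$.
\end{proof}

The missing direction is provided by $\dot\phi_0$, as in the Schr\"odinger theory~\cite{VK,Weinstein}.

\begin{proposition}\label{prop:K}
If~\eqref{eq:VK} holds, then $K\leq1$.
\end{proposition}

\begin{proof}
Let $\xi:=B^*\dot\phi_0$. The equation $L_2\dot\phi_0=\phi_0$ means that $B\xi=L_0\dot\phi_0-\phi_0$. Pairing it with $\phi_0$, and applying $B^*R$ to it, we find
\[
 \pscal{g,\xi}=-\norm{\phi_0}^2\neq0\,,\qquad
 (1-K)\xi=\frac{\pscal{\phi_0,\dot\phi_0}}{\norm{\phi_0}^2}\,g\,.
\]
Thus every $h$ can be written as $h_0+c\xi$ with $h_0\perp g$ and $c\in\C$, and
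\[
 \pscal{h,(1-K)h}=\pscal{h_0,(1-K)h_0}-|c|^2\pscal{\phi_0,\dot\phi_0}\,.
\]
This is nonnegative by Lemma~\ref{lem:Hardy} and~\eqref{eq:VK}.
\end{proof}

\section{Eigenvalues of \texorpdfstring{$H_\mu$}{H-mu}}\label{sec:H}

We use the Birman--Schwinger principle~\cite{Birman,Schwinger} in the following elementary form. The restriction to the set
\[
 \Sigma:=(-\infty,-\tau]\cup(0,+\infty)
\]
comes from orthogonality to $\sigma_1\phi_0$, as it does in \cite[Section~4]{ARSV}.

\begin{lemma}\label{lem:BS}
Let $\mu>0$ and let $z\notin\R$ be an eigenvalue of $H_\mu$. Then there are a unit vector $h$ and a positive measure $\nu$ on $\Sigma$, vanishing near $0$, such that
\begin{equation}\label{eq:moments}
 \int\frac{\lambda\di\nu}{\lambda^2-z^2}=1\,,\qquad
 \int\frac{\di\nu}{\lambda}=\frac\mu2\pscal{h,Kh}\,,\qquad
 \nu(\Sigma)\leq\mu\norm Q\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\varphi_1,\varphi_2)\transp$ be an eigenvector and put $h:=B^*\varphi_1$. The sum and the difference of the equations $L_\mu\varphi_1=z\varphi_2$ and $L_0\varphi_2=z\varphi_1$ are
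\[
 (L_0\mp z)(\varphi_1\pm\varphi_2)=\tfrac\mu2Bh\,.
\]
Since $L_0\mp z$ is invertible, $h\neq0$, and we normalize so that $\norm h=1$. Solving for $\varphi_1$ gives
\[
 1=\pscal{Bh,\varphi_1}=\tfrac\mu2\pscal{Bh,L_0(L_0^2-z^2)^{-1}Bh}\,.
\]
Let $\nu$ be the spectral measure of $L_0$ for the vector $\sqrt{\mu/2}\,Bh$, with any atom at $0$ removed. It satisfies~\eqref{eq:moments}. It is carried by $\Sigma$ because of Proposition~\ref{prop:L0} and $Bh\perp\sigma_1\phi_0$.
\end{proof}

\subsection{The imaginary axis}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{it:axis}]
Suppose that $i\eta$, with $\eta\in\R\setminus\{0\}$, is an eigenvalue of $H_2$. By Lemma~\ref{lem:BS} and Proposition~\ref{prop:K},
\[
 \int\frac{\lambda\di\nu}{\lambda^2+\eta^2}=1
 \qquad\text{and}\qquad
 \int\frac{\eta^2\di\nu}{\lambda(\lambda^2+\eta^2)}=\int\frac{\di\nu}{\lambda}-1\leq0\,.
\]
Consequently,
\[
 3\tau\leq\int\frac{3\tau\lambda^2-4\tau^3}{\lambda(\lambda^2+\eta^2)}\di\nu
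 =\int\frac{\lambda^2}{\lambda^2+\eta^2}
 \left(1-\frac{(\lambda+\tau)(\lambda-2\tau)^2}{\lambda^3}\right)\di\nu\,.
\]
On $\Sigma$ we have $(\lambda+\tau)/\lambda^3\geq0$, so the last integrand is strictly less than $1$. As $\nu\neq0$, we conclude that $3\tau<\nu(\Sigma)\leq2\norm Q$, contrary to the hypothesis.
\end{proof}

\subsection{The origin}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{it:origin}]
We claim that $\psi=0$ whenever $\psi\in H^1$ and $c\in\C$ satisfy
\[
 L_\mu\psi=c\phi_0\qquad\text{and}\qquad c\pscal{\psi,\phi_0}=0\,.
\]
Indeed, $h:=B^*\psi$ then satisfies $\frac\mu2Bh=L_0\psi-c\phi_0$, whence
\[
 \tfrac{\mu^2}{4}\pscal{h,Kh}=\pscal{\psi,L_0\psi}=\tfrac\mu2\norm h^2.
\]
Since $K\leq1$ and $0<\mu<2$, this forces $h=0$. Then $L_0\psi=c\phi_0$, so $c=0$ and $\psi\in\C\phi_0$. As $B^*\psi=0$ and $B^*\phi_0\neq0$, the claim follows.

The case $c=0$ shows that $L_\mu$ is injective. It is thus invertible, since $0$ is not in its essential spectrum. The case $c=1$ shows that $\pscal{L_\mu^{-1}\phi_0,\phi_0}\neq0$, so $L_\mu^{-1}\phi_0$ is not in the range of $L_0$. Now $\ker H_\mu$ is spanned by $(0,\phi_0)\transp$, and $\ker H_\mu^2$ by this vector and $(L_\mu^{-1}\phi_0,0)\transp$. If $H_\mu\varphi\in\ker H_\mu^2$, its first component $L_0\varphi_2$ is a multiple of $L_\mu^{-1}\phi_0$ and hence zero. Therefore $\ker H_\mu^3=\ker H_\mu^2$, and the generalized kernel has dimension~$2$.
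\end{proof}

\subsection{Lower bound off the axes}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Since $z^2\notin\R$, the imaginary part of the first identity in~\eqref{eq:moments} gives $\int\lambda|\lambda^2-z^2|^{-2}\di\nu=0$. We may therefore rewrite that identity as
\[
 1=\int\frac{\lambda(\lambda^2-\bar z^2)}{|\lambda^2-z^2|^2}\di\nu
  =\int\frac{\lambda(\lambda^2-\tau^2)}{|\lambda^2-z^2|^2}\di\nu\,.
\]
Note that $\Theta\geq\tau(1-E^2/\tau^2)^2>0$, and suppose that $\Re z^2\leq E^2$. The last integrand is nonpositive on $\Sigma\cap(-\infty,\tau]$. For $\lambda>\tau$ it is less than $1/\Theta$, because $|\lambda^2-z^2|>\lambda^2-E^2>0$. Hence $\Theta<\nu(\Sigma)\leq\mu\norm Q$, contradicting~\eqref{eq:Theta}. The final assertion follows from the lower bound on $\Theta$, since $\tau\to2m$ and $\norm Q\to0$ as $\omega\to m$.
\end{proof}

\begin{remark}
At the minimizer $\lambda=\eta\tau$ in~\eqref{eq:Theta}, one has
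\[
 \frac{E^2}{\tau^2}=\frac{\eta^2(3-\eta^2)}{3\eta^2-1}\,,\qquad
 \frac{\Theta}{4\tau}=\frac{4\eta^3(\eta^2-1)}{(3\eta^2-1)^2}\,.
\]
This is the curve found in \cite[Appendix~B]{ARSV}, so~\eqref{eq:Theta} is exactly the hypothesis of \cite[Lemma~4.4]{ARSV}.
\end{remark}

\section{Power nonlinearities: the range of frequencies}\label{sec:power}

For powers, both hypotheses of Theorem~\ref{thm:main}\,\ref{it:axis} can be read from~\eqref{eq:profile}, without solving for the profile.

\begin{proof}[Proof of Corollary~\ref{cor:power}]
Here $G(r)=r^p/(p+1)$. The function $c:=\cosh2\theta$ increases from $1$ to $m/\omega$ on $(0,+\infty)$, and~\eqref{eq:profile} gives
\[
 s^p=(p+1)(m-\omega c)\,,\qquad\theta'=p(m-\omega c)\,.
\]
Take $c$ as the variable in $\norm{\phi_0}^2=2\int_0^\infty sc\di x$, and then put $c=1+t(m/\omega-1)$. With $C_p:=(p+1)^{1/p}/p$, we obtain
\begin{align*}
 \norm{\phi_0}^2&=C_p\int_1^{m/\omega}(m-\omega c)^{\frac1p-1}\frac{c\di c}{\sqrt{c^2-1}}\\
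 &=C_p\,\frac{(m-\omega)^{\frac1p-\frac12}}{\sqrt\omega}
 \int_0^1\frac{(1-t)^{\frac1p-1}}{\sqrt t}\,\frac{c}{\sqrt{c+1}}\di t\,.
\end{align*}
The last integral decreases with $\omega$, because $c$ does at fixed $t$ and $c/\sqrt{c+1}$ increases with $c$. The factor in front of it has logarithmic derivative
\[
 \frac{2(p-1)\omega-pm}{2p\,\omega(m-\omega)}\,.
\]
So~\eqref{eq:VK} holds whenever $2(p-1)\omega\leq pm$, which is no restriction if $p\leq2$.

Next, the matrix $Q(x)$ has norm $sf'(s)c=Pc(m-\omega c)$. Maximizing over $1\leq c<m/\omega$ recovers the formula of \cite[Lemma~5.2]{ARSV},
\[
 \norm Q=\begin{cases}Pm^2/(4\omega)&\text{if }\omega\leq m/2\,,\\
 P(m-\omega)&\text{if }\omega\geq m/2\,.\end{cases}
\]
This is a decreasing function of $\omega$. At $\omega=\beta_*(p)m$, it equals $3\omega$ if $p<1$ and $\frac32(m+\omega)$ if $p\geq1$. In the second case, $\tau=m+\omega$ by Proposition~\ref{prop:L0}. Hence $\norm Q\leq\frac32\tau$ for all $\omega\geq\beta_*(p)m$, and Theorem~\ref{thm:main} applies.
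\end{proof}

\begin{remark}\label{rem:ranges}
The lower endpoints in~\cite{ARSV,ARS} are defined by the stronger conditions $\norm Q\leq\frac{3\sqrt3}{2}\omega$ or, for $p\geq1$, $\norm Q\leq\frac{3\sqrt3}{4}(m+\omega)$. For $p>2$, the upper endpoint in~\cite{ARSV} is $\frac{p}{3p-4}m$, which is less than $\frac{p}{2p-2}m$.
\end{remark}

\section{General nonlinearities: the spectrum of \texorpdfstring{$L_2$}{L2} in \texorpdfstring{$(-2\omega,0)$}{(-2w,0)}}\label{sec:L2}

We finally show that the hypothesis on $L_2$ made in~\cite{ARSV} always holds. Condition~\eqref{eq:VK} is not assumed here.

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Let $\mathcal E\subset H^1$ be the spectral subspace of $L_2$ for $(-2\omega,0)$, and put $q(\psi):=\pscal{L_2\psi,(L_2+2\omega)\psi}$. This form is negative on $\mathcal E\setminus\{0\}$, and it is nonnegative on $H^1$ if $\mathcal E=\{0\}$.

Let $b(x):=2\int_0^xs(y)f'(s(y))\di y=O(|x|)$ and $\psi:=\phi_0+b\sigma_1\phi_0\in H^1$. By~\eqref{eq:frame}, $L_2\psi=-2\omega b\sigma_1\phi_0$ and $(L_2+2\omega)\psi=2\omega\phi_0$. Since $b$ and $\theta$ have the sign of $x$,
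\[
 q(\psi)=-4\omega^2\int_\R bs\sinh2\theta<0\,.
\]
Thus $\dim\mathcal E\geq1$.

If $\dim\mathcal E\geq2$, choose $\psi\in\mathcal E\setminus\{0\}$ with $h:=B^*\psi\perp g$. Then $Bh$ and $\chi:=L_2\psi=L_0\psi-Bh$ are both orthogonal to $\phi_0$. Proposition~\ref{prop:L0} gives $R\geq-1/(2\omega)$, and so
\[
 \pscal{h,Kh}=\pscal{Bh,\psi-R\chi}
 =\norm h^2-\pscal{\psi,\chi}+\pscal{\chi,R\chi}
 \geq\norm h^2-\frac{q(\psi)}{2\omega}>\norm h^2.
\]
This contradicts Lemma~\ref{lem:Hardy}.
\end{proof}

\appendix
\section{ODE arguments}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
The stationary equation is the system
\begin{equation}\label{eq:system}
 v'=-(M+\omega)u\,,\qquad u'=-(M-\omega)v\,.
\end{equation}
In the cone $v>|u|$, with coordinates $(v,u)=\sqrt s\,(\cosh\theta,\sinh\theta)$, it is equivalent to $s'=-ks$ and $\theta'=\omega\cosh2\theta-M$. By Assumption~\ref{ass}, $rG'(r)=f(r)-G(r)>0$, $G(0^+)=0$, and the range of $G$ contains $(0,m)$.

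\medskip\noindent\emph{Existence.}
Solve the first two equations of~\eqref{eq:profile} with $s(0)=G^{-1}(m-\omega)$ and $\theta(0)=0$. They conserve $G(s)+\omega\cosh2\theta$, which gives the third equation, and hence~\eqref{eq:system}. In particular, $\theta$ is bounded and $|(\log s)'|=|k|<2m$, so the solution is global. By symmetry, $s$ is even and $\theta$ is odd. As $k$ is strictly increasing, $s\leq s(0)$ and
\begin{equation}\label{eq:decay}
 s(x)\leq s(0)\,e^{-k(1)(|x|-1)}\,,\qquad k(1)>0\,.
\end{equation}
Thus $\phi_0\in H^1$ and~\ref{it:coord} holds. The norm of the matrix $Q(x)$ is $sf'(s)\cosh2\theta\leq\frac m\omega sf'(s)$. Since $s(0)\to0$ as $\omega\to m$, this gives~\ref{it:Q}.

\medskip\noindent\emph{Uniqueness.}
Along any real $H^1$ solution of~\eqref{eq:system}, the quantity $\omega(v^2+u^2)-ms+\int_0^sf$ is constant, hence zero. If $u(0)=0<v(0)$, it follows that $G(s(0))=m-\omega$. The solution therefore has the same initial value as the one above. The two coincide, because the vector field is $\mathcal C^1$ in the cone.

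\medskip\noindent\emph{Dependence on $\omega$.}
The vector field and the initial value are $\mathcal C^1$ in all their arguments. So $\phi_0$ is $\mathcal C^1$ in $(x,\omega)$, and the equations may be differentiated in $\omega$; we denote this derivative by a dot. This gives $L_2\dot\phi_0=\phi_0$ pointwise. To bound $\dot\phi_0$, let $y:=\dot s/s$. Differentiating $(\log s)'=-k$ and $k^2/4=(m-G(s))^2-\omega^2$, we get
\[
 y'=-\dot k\,,\qquad k\dot k=-k'y-4\omega\,,\qquad\text{hence}\qquad
 \Big(\frac yk\Big)'=\frac{4\omega}{k^2}\quad\text{for }x\neq0\,.
\]
For $x\geq1$ we have $k(1)\leq k<2m$ and $0<k'\leq4mf(s(0))$. It follows that $y$ and $\dot k$ are $O(x)$ there, and so is $\dot\theta$, since $\sinh2\theta=k/(2\omega)$. By parity and continuity,
\[
 |\dot\phi_0|=|(y/2+\dot\theta\sigma_1)\phi_0|\leq C(1+|x|)\,|\phi_0|\qquad\text{on }\R\,.
\]
This bound and~\eqref{eq:decay} are locally uniform in $\omega$. Hence $\dot\phi_0\in L^2$, and $\norm{\phi_0}^2$ can be differentiated under the integral sign. Finally, $\dot\phi_0\in H^1$ by the equation $L_2\dot\phi_0=\phi_0$. This proves~\ref{it:der}.
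\end{proof}

\end{document}
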